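\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathsf h}
\newcommand{\T}{\tau}
\newcommand{\Sq}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Differential subordination and Hardy spaces]{Hardy space inequalities for noncommutative differentially subordinate martingales}
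\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y$ be a self-adjoint noncommutative martingale that is weakly differentially subordinate to $x$. We prove a distributional substitute for the classical pointwise inequality $S(y)\le S(x)$. We also show that every column-row splitting of $dx$ produces a splitting of $y$ into two martingales with comparable square functions. Consequently
\[
\|y\|_{\HH_p}\le C^{\max(1,1/p)}\|x\|_{\HH_p},\qquad 0<p\le\infty,
\]
where $C$ is absolute and the differences are assumed square integrable when $p<1$. The exponential growth in $1/p$ is necessary. The conditioned spaces $\h_p$ admit such a comparison exactly when $p\ge1$. This solves two problems of Jiao, Randrianantoanina, Wu and Zhou, and replaces $\|x\|_1$ by a weak Hardy quasi-norm in their weak-type $(1,1)$ theorems. We further obtain that the $\HH_1$-norm of a martingale is equivalent to the Rademacher average of its differences in $L_1$.
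\end{abstract}

\maketitle

\section{Introduction}

Differential subordination, introduced by Burkholder \cite{Bur}, is one of the standard ways of comparing two martingales. A classical martingale $g$ is differentially subordinate to $f$ when $|dg_n|\le|df_n|$ for all $n$. The square functions then satisfy
\begin{equation}\label{classical}
S(g)\le S(f),
\end{equation}
so that $g$ is smaller than $f$ in every Hardy space defined by the square function.

In the noncommutative theory initiated by Pisier and Xu \cite{PX}, the Hardy space $\HH_p$ with $p<2$ is the sum of a column space and a row space. Its conditioned variant $\h_p$, due to Junge and Xu \cite{JX}, has a third, diagonal, summand. These norms are infima over decompositions, and a domination between two martingales does not pass to their components. Thus \eqref{classical} has no evident counterpart.

The domination suited to this range is the weak differential subordination of Jiao, Os\c ekowski and Wu \cite{JOW}. Its effect on square functions was studied by Jiao, Randrianantoanina, Wu and Zhou \cite{JRWZ}, building on \cite{R1,R2}. Their main results state that if $y$ is weakly differentially subordinate to $x$, then there are decompositions $y=y^c+y^r$ into martingales and $dy=\eta+\zeta+\xi$ into adapted sequences for which
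\begin{equation}\label{five}
S_c(y^c),\qquad S_r(y^r),\qquad |\eta|,\qquad \sigma_c(\zeta),\qquad \sigma_r(\xi)
\end{equation}
have weak-$L_1$ quasi-norms at most $C\|x\|_1$. (The notation is recalled in Section~2.) They also obtained $\|y\|_{\HH_p}\le c_p\|x\|_{\HH_p}$ for $1<p<2$, and the same for $\h_p$, with $c_p=O((p-1)^{-1})$ as $p\to1$. They asked whether $c_p$ can be taken bounded and whether the inequality holds for $p=1$ \cite[Problems~5.6 and~5.7]{JRWZ}. Since then, distributional Burkholder-Gundy inequalities involving Ces\`aro and Calder\'on operators were found in \cite{JSWZ}, and the interpolation theory of martingale Hardy spaces was developed in \cite{R3,Moy}. As far as we know, the two problems have remained open and no comparison of Hardy norms was available for $p\le1$.

We give two forms of \eqref{classical}. The first involves no decomposition. Put
\[
\Sq_t(x)=\inf\Big\{\Big\|\sum_n(e\,dx_n\,e)^2\Big\|_\infty^{1/2}:\ e\text{ a projection},\ \T(\one-e)\le t\Big\}.
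\]
For a classical martingale this is the decreasing rearrangement of the square function. In general its $L_p$-norm is equivalent to the $\HH_p$-norm, on both sides of $p=2$. We prove in Theorem~\ref{dist} that
\begin{equation}\label{intro-dist}
\Sq_{64t}(y)\le34\exp\Big(\frac1t\int_0^t\log\Sq_s(x)\,ds\Big),\qquad t>0.
\end{equation}
Hence $\Sq(y)$ is controlled by $\Sq(x)$ in every symmetric quasi-Banach function space. The geometric mean cannot be replaced by $\Sq_t(x)$.

The second form, Theorem~\ref{main}, starts from any splitting $dx=u+v$ into sequences, which need not be adapted. It bounds the five operators \eqref{five} in terms of $(\sum_n|u_n|^2+|v_n^*|^2)^{1/2}$, simultaneously on the whole scale between $L_\theta$ and $L_2$, for any prescribed $0<\theta\le1$. This strengthens the weak-type theorems of \cite{JRWZ} and yields
\[
\|y\|_{\HH_p}\le C^{\max(1,1/p)}\|x\|_{\HH_p}\quad(0<p\le\infty),\qquad
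\|y\|_{\h_p}\le C\|x\|_{\h_p}\quad(1\le p\le\infty).
\]
Both problems therefore have affirmative answers. The case $y=x$ shows that the $\HH_p$-norm can be computed, up to constants, with non-adapted decompositions. For $p>1$ this follows from the noncommutative Stein inequality, with a constant that is unbounded as $p\to1$. For $p\le1$ it appears to be new.

Section~2 contains background and the basic properties of $\Sq$. In Section~3 we convert non-adapted information on a sequence into adapted projections, by means of a quadratic recursion and the Fuglede-Kadison determinant, and we deduce \eqref{intro-dist}. Section~4 is devoted to the decompositions and the Hardy space inequalities. Section~5 shows that the geometric mean, the growth of the constant as $p\to0$, and the range for $\h_p$ are all needed. It also shows that $\eta,\zeta,\xi$ cannot in general be chosen to be martingale differences, which answers a question from \cite{Par} and \cite[Subsection~4.3]{JRWZ}.

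\section{Preliminaries}

The letter $C$ denotes an absolute constant that may change from one occurrence to the next.

\subsection{Noncommutative spaces}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\T$. We write $L_0(\M)$ for the $*$-algebra of affiliated operators and $\mu(a)$ for the singular value function of $a$; see \cite{FK}. For a projection $e$ we put $e^\perp=\one-e$. The rank $\rk(a)$ is the trace of the support of $|a|$. Since $\M$ is finite, a positive operator with support $e$ is invertible in $eL_0(\M)e$. A series whose terms have summable ranks converges in measure.

For a sequence $a=(a_n)$ in $L_0(\M)$ let $S_c(a)=(\sum_n|a_n|^2)^{1/2}$ and $S_r(a)=S_c(a^*)$. For two sequences $u,v$, and for $0<p\le2$, set
\[
S(u,v)=\big(S_c(u)^2+S_r(v)^2\big)^{1/2},\qquad \tn{d}_p=\inf\{\|S(u,v)\|_p:\ d=u+v\}.
\]
The series defining $S_c(a)$ converges in measure as soon as $\sum_n\|a_ne\|_2^2<\infty$ for projections $e$ with $\T(e^\perp)$ arbitrarily small. Our estimates always provide such projections, and we shall not mention this again.

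For $\lambda>0$ we use the functional
\begin{equation}\label{K}
K_\lambda(a)=\T\big(\min(\one,|a|^2/\lambda^2)\big)=\min_e\big\{\T(e^\perp)+\lambda^{-2}\|ae\|_2^2\big\}.
\end{equation}
The minimum runs over projections and is attained at $e=\chi_{[0,\lambda]}(|a|)$. We have $K_\lambda(a^*)=K_\lambda(a)$, and testing with the kernel projection of $a$ gives
\begin{equation}\label{K-rank}
K_\lambda(a+b)\le\rk(a)+\lambda^{-2}\|b\|_2^2.
\end{equation}
Taking meets of minimizing projections, we get for sequences $a$ and $b$
\begin{equation}\label{K-seq}
\begin{gathered}
K_\lambda(S_c(a+b))\le2K_\lambda(S_c(a))+2K_\lambda(S_c(b)),\\
K_\lambda(S_c(a))\le\sum_nK_\lambda(a_n).
\end{gathered}
\end{equation}

Let $L_{\log}(\M)=\{a:\T(\log^+|a|)<\infty\}$, and let $D(a)=\T(\log|a|)$ be the logarithm of the Fuglede-Kadison determinant. By \cite[Section~2]{HS}, $L_{\log}(\M)$ is a $*$-algebra on which $D(ab)=D(a)+D(b)$. Recall also that $a^*a$ and $aa^*$ have the same distribution, and that $D$ is monotone on positive operators. Hence, for $P\ge\one$ and $Y\ge0$ in $L_{\log}(\M)$,
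\begin{equation}\label{submod}
D(P+Y)-D(P)=D\big(\one+Y^{1/2}P^{-1}Y^{1/2}\big)\quad\text{is nonincreasing in }P.
\end{equation}

\subsection{Noncommutative martingales}
Let $(\M_n)_{n\ge1}$ be a filtration of $\M$ with trace preserving conditional expectations $\E_n$. As in \cite{JRWZ}, $\M_0=\M_1$, $\E_0=\E_1$ and $dx_1=x_1$. Martingales take values in $L_1(\M)$. An $L_2$-martingale has all its terms in $L_2(\M)$ but need not be bounded there. For a sequence $a$ in $L_2(\M)$ put
\[
\sigma_c(a)=\Big(\sum_n\E_{n-1}|a_n|^2\Big)^{1/2},\qquad\sigma_r(a)=\sigma_c(a^*).
\]
For a martingale $x$ we write $S_c(x)=S_c(dx)$ and
\[
\|x\|_{\HH_p^c}=\|S_c(x)\|_p,\qquad\|x\|_{\h_p^c}=\|\sigma_c(dx)\|_p,\qquad\|x\|_{\h_p^d}=\Big(\sum_n\|dx_n\|_p^p\Big)^{1/p}.
\]
The row versions are obtained by taking adjoints. The spaces $\HH_p^c$ for $p<1$ and $\h_p^c$ for $p<2$ are completions of the finite $L_2$-martingales. For $p<2$,
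\[
\HH_p=\HH_p^c+\HH_p^r,\qquad\h_p=\h_p^c+\h_p^r+\h_p^d,
\]
with the infimum of the sum of the quasi-norms. For $p\ge2$ the sums are replaced by intersections, with the maximum of the norms. We will use
\begin{equation}\label{easy}
\tn{dx}_p\le2^{1/p}\|x\|_{\HH_p}\quad(0<p<2),\qquad\|x\|_{\HH_p}\le\sqrt2\,\|x\|_{\h_p}\quad(1\le p<2).
\end{equation}
The first is immediate from the triangle inequality for $\|\cdot\|_{p/2}^{p/2}$. The second is contained in \cite[Corollary~4.13]{JRWZ}.

\begin{definition}[\cite{JOW}]
Let $x$ and $y$ be self-adjoint martingales. Then $y$ is \emph{weakly differentially subordinate} to $x$ if
\[
R\,dy_n\,R\,dy_n\,R\le R\,dx_n\,R\,dx_n\,R
\]
for all $n\ge1$ and all projections $R\in\M_{n-1}$.
\end{definition}

\subsection{A two-sided square function}
For a self-adjoint martingale $x$ and $t>0$, let
\[
\Sq_t(x)=\inf\big\{\|S_c(e\,dx\,e)\|_\infty:\ e\in\M\text{ a projection},\ \T(e^\perp)\le t\big\}.
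\]
This is a nonincreasing function with values in $[0,\infty]$, and it vanishes for $t\ge1$. Two-sided compressions of this kind were used for Khintchine inequalities by Dirksen and Ricard \cite{DR}.

Note that $\|S_c(e\,dx\,e)\|_\infty$ increases with $e$. Suppose that $\Sq(x)$ is finite, fix $t,\eps>0$, and put $\lambda_k=\Sq_{2^{-k}t}(x)+\eps$. For each $j\ge0$ choose a projection that realizes $\Sq_{2^{-j}t}(x)$ up to $\eps$, and let $e_k$ be the meet of these projections over $j\ge k$. Then
\begin{equation}\label{nest}
e_k\uparrow\one,\qquad\T(e_k^\perp)\le2^{1-k}t,\qquad\|S_c(e_k\,dx\,e_k)\|_\infty\le\lambda_k\qquad(k\ge0).
\end{equation}

The next proposition, together with Corollary~\ref{CR} below, relates $\Sq$ to the Hardy norms. It is not used in the proofs of the main theorems.

\begin{proposition}\label{identify}
Let $x$ be a self-adjoint martingale.
\begin{enumerate}[\rm(i)]
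\item If $0<p<2$, then $\frac1{16}\tn{dx}_p^p\le\|\Sq(x)\|_p^p\le2\tn{dx}_p^p$.
\item If $2\le p\le\infty$, then $\frac16\|x\|_{\HH_p}\le\|\Sq(x)\|_p\le\|x\|_{\HH_p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Testing with the meet of $e$ and a spectral projection of $S_c(e\,dx\,e)$ gives $\Sq_{t+\T(e^\perp)}(x)\le\mu_t(S_c(e\,dx\,e))$. The choice $e=\one$ proves the upper bound in (ii). If $dx=u+v$, $S=S(u,v)$ and $e=\chi_{[0,\lambda]}(S)$, then $\sum_n\|e\,dx_ne\|_2^2\le2\|Se\|_2^2$. Hence $K_\lambda(\Sq(x))\le2K_\lambda(S)$. Integration against $\lambda^{p-1}d\lambda$ proves the upper bound in (i).

For the lower bounds use \eqref{nest} with $t=1$, replacing $e_0$ by $0$. Let $f=\Sq(x)+\eps$ on $(0,1)$ and $p_k=e_k-e_{k-1}$. Since $\T(p_j)\le2^{2-j}$, for $k\geq1$ and $0<q<\infty$ we have
\[
\sum_{j\ge k}\lambda_j^q\,\T(p_j)\le8\int_0^{2^{-k}}f^q.
\]
Write $dx=u+v$ with $u=\sum_ke_k\,dx\,p_k$ and $v=\sum_kp_k\,dx\,e_{k-1}$. The columns $e_k\,dx\,p_k$ have norm at most $\lambda_k$ and mutually orthogonal right supports. Thus $\|S_c(u)\|_p^p\le\sum_k\lambda_k^p\T(p_k)$ for $p<2$. The same holds for $S_r(v)$, so $\tn{dx}_p^p\le16\|f\|_p^p$.

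Finally let $k\ge1$ and $\rho=dx-e_k\,dx\,e_k$. Then $\|S_c(\rho)\|_2^2\le2\sum_{j>k}\lambda_j^2\T(p_j)$ and $S_c(x)^2\le2\lambda_k^2+2S_c(\rho)^2$. Therefore
\[
\int_0^{2^{1-k}}\mu(S_c(x))^2\le36\int_0^{2^{-k}}f^2.
\]
So $S_c(x)^2$ is submajorized by $36f^2$, and $\|S_c(x)\|_p\le6\|f\|_p$ for $p\ge2$. Let $\eps\to0$.
\end{proof}

\section{Cuculescu projections and a distributional inequality}

The goal of this section is the following form of \eqref{classical}. Its right hand side is read as $+\infty$ when $\log^+\Sq(x)$ is not integrable.

\begin{theorem}\label{dist}
Let $x$ and $y$ be self-adjoint martingales such that $y$ is weakly differentially subordinate to $x$. Then for every $t>0$,
\[
\Sq_{64t}(y)\le34\exp\Big(\frac1t\int_0^t\log\Sq_s(x)\,ds\Big).
\]
\end{theorem}

Subordination can only be tested on predictable projections, whereas those in the definition of $\Sq(x)$ are arbitrary. To pass from the latter to the former, we attach an increasing adapted process to any self-adjoint adapted sequence $d=(d_n)$ in $L_{\log}(\M)$. Let $g(t)=(1+\sqrt{1+4t^2})/2$ and define
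\[
A_0=\one,\qquad A_n=A_{n-1}^{1/2}\,g\big(A_{n-1}^{-1/2}d_nA_{n-1}^{-1/2}\big)\,A_{n-1}^{1/2}.
\]
Then $\one\le A_n\in L_{\log}(\M_n)$. Since $g(t)=1+t^2/g(t)$, we have
\begin{equation}\label{riccati}
A_n=A_{n-1}+d_nA_n^{-1}d_n.
\end{equation}
Equations of this type occur for operator-valued semicircular elements \cite{HRS}, and log-determinants are familiar potentials in online optimization \cite{HAK}. No results from those subjects are needed here.

In the next two statements, $W$ and $W^\sharp$ are any elements of $L_{\log}(\M)$ such that
\begin{equation}\label{weight}
W\ge\one,\qquad W+\sum_{n=1}^Nd_nW^{-1}d_n\le W^\sharp\quad\text{for all }N.
\end{equation}
For $c\ge1$ we put
\[
\Lambda_c=D(W)+\T\big(\log^+(W^\sharp/c)\big).
\]
The key point is that $(A_n)$, which is built without reference to $W$, is controlled by every such pair.

\begin{lemma}\label{compare}
For all $N\geq1$ and $c\ge1$, $\T(\log^+(A_N/c))\le\Lambda_c$.
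\end{lemma}

\begin{proof}
Set
\[
Z_n=A_n+W-\one,\qquad Y_n=d_nZ_n^{-1}d_n,\qquad V_n=W+\sum_{k=1}^nY_k,
\]
and $J_n=D(Z_n)-D(A_n)\ge0$. Since $Z_n\ge A_n$, \eqref{riccati} gives $Y_n\le A_n-A_{n-1}=Z_n-Z_{n-1}$. As $V_0=Z_0=W$, it follows that $V_n\le Z_n$. Since $Z_n\ge W$, we also have $V_n\le W^\sharp$.

Let $w=Z_n^{-1/2}d_nA_n^{-1/2}$. Then
\[
A_n-Y_n=A_n^{1/2}(\one-w^*w)A_n^{1/2},\qquad Z_{n-1}=Z_n^{1/2}(\one-ww^*)Z_n^{1/2}.
\]
This yields the first of the relations
\begin{align*}
D(A_n-Y_n)-D(Z_{n-1})&=-J_n,\\
D(Z_n-Y_n)-D(A_n-Y_n)&\le J_{n-1},\\
D(Z_n)-D(Z_n-Y_n)&\le D(V_n)-D(V_{n-1}).
\end{align*}
The second is \eqref{submod} with increment $W-\one$ and $A_n-Y_n\ge A_{n-1}$. The third is \eqref{submod} with increment $Y_n$ and $Z_n-Y_n\ge Z_{n-1}\ge V_{n-1}$. Adding the three and summing over $n$, we get
\[
D(Z_N)-D(V_N)\le J_0-J_N\le D(W).
\]

Now let $Y=(c-V_N)_+$. Then $Z_N+Y\ge V_N+Y=\max(V_N,c)$ and $Z_N+Y\ge A_N$. Using \eqref{submod} with increment $Z_N-V_N$, we conclude that
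\begin{align*}
\T(\log^+(A_N/c))&\le D(Z_N+Y)-\log c\\
&\le D(Z_N)-D(V_N)+D(V_N+Y)-\log c\\
&\le D(W)+\T(\log^+(V_N/c))\le\Lambda_c.\qedhere
\end{align*}
\end{proof}

We now apply Cuculescu's construction \cite{Cuc} to $(A_n)$. Its usual trace estimate has to be replaced by a determinant estimate.

\begin{proposition}\label{stop}
Let $1\le c<\beta$. There are decreasing projections $q_n\in\M_n$, with $q_0=\one$ and meet $q_\infty$, such that
\begin{enumerate}[\rm(i)]
\item $\T(q_\infty^\perp)\le\Lambda_c/\log(\beta/c)$;
\item $\sum_nq_\infty d_nq_nd_nq_\infty\le\beta^2\one$;
\item $\sum_n\|q_nd_nq_n\|_2^2\le\beta^2\Lambda_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q_n=q_{n-1}\chi_{[0,\beta]}(q_{n-1}A_nq_{n-1})$. Then $\|A_n^{1/2}q_n\|_\infty^2\le\beta$, so $q_n\le\beta A_n^{-1}$. By \eqref{riccati}, $d_nq_nd_n\le\beta(A_n-A_{n-1})$. As $q_\infty A_Nq_\infty\le\beta\one$ for all $N$, this gives (ii). Next, since $1-t\le-\log t$,
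\begin{align*}
\|q_nd_nq_n\|_2^2&\le\beta^2\|A_n^{-1/2}d_nA_n^{-1/2}\|_2^2\\
&=\beta^2\T\big(\one-A_n^{-1/2}A_{n-1}A_n^{-1/2}\big)\le\beta^2\big(D(A_n)-D(A_{n-1})\big).
\end{align*}
Thus (iii) follows from Lemma~\ref{compare} with $c=1$.

For (i), fix $N$ and let $P=\max(A_N,c)$. For a projection $e$ write $D_e(a)=D(eae+e^\perp)$. If $n\le N$ and $Y=P-A_n\ge0$, then, as in \eqref{submod},
\[
D_e(P)-D_e(A_n)=D\big(\one+Y^{1/2}(eA_ne)^{-1}Y^{1/2}\big),
\]
where the inverse is taken in $e\M e$. The projection $q_n$ commutes with $q_{n-1}A_nq_{n-1}$, so this quantity is at least as large for $e=q_{n-1}$ as for $e=q_n$. Hence
\[
D_{q_{n-1}}(P)-D_{q_n}(P)\ge D_{q_{n-1}}(A_n)-D_{q_n}(A_n)\ge\T(q_{n-1}-q_n)\log\beta.
\]
Sum over $n\le N$ and use $D_{q_N}(P)\ge\T(q_N)\log c$. We obtain
\[
\T(q_N^\perp)\log(\beta/c)\le D(P)-\log c=\T(\log^+(A_N/c)),
\]
and Lemma~\ref{compare} applies.
\end{proof}

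\begin{proof}[Proof of Theorem~\ref{dist}]
We may assume that $\log^+\Sq(x)$ is integrable. Fix $\eps>0$, take $\lambda_k$ and $e_k$ as in \eqref{nest}, and let
\[
G=\exp\Big(\frac1t\int_0^t\log(\Sq_s(x)+\eps)\,ds\Big).
\]
By monotone convergence it suffices to show that $\Sq_{64t}(y)\le34G$. After multiplying $x$, $y$ and $\eps$ by a common constant, we may assume that $\lambda_0=1$. Then $\log G\ge\sum_{k\ge0}2^{-k-1}\log\lambda_k\ge0$.

Let $p_0=e_0$, $p_k=e_k-e_{k-1}$ for $k\geq1$, and $W=\sum_{k\ge0}4^k\lambda_k^2p_k$. We have
\[
D(W)\le8t\sum_{k\ge1}2^{-k}(k\log2+\log\lambda_k)\le16t\log(2G)
\]
and
\[
\|S_c(W^{-1/2}dx\,W^{-1/2})\|_\infty\le\sum_{j,k\ge0}2^{-j-k}\frac{\lambda_{\max(j,k)}}{\lambda_j\lambda_k}\le4.
\]
So \eqref{weight} holds for $d=dx$ with $W^\sharp=17W$, and $\Lambda_{17}\le32t\log(2G)$. Proposition~\ref{stop} with $c=17$ and $\beta=34G$ gives $\T(q_\infty^\perp)\le32t$.

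Let $e$ be the meet of $q_\infty$ and of the kernel projections of all the operators $(q_{n-1}-q_n)dx_n$. The ranks of these operators add up to at most $\T(q_\infty^\perp)$, so $\T(e^\perp)\le64t$. Since $e\le q_{n-1}\in\M_{n-1}$, subordination gives
\[
(e\,dy_n\,e)^2\le e\,dy_n\,q_{n-1}\,dy_n\,e\le e\,dx_n\,q_{n-1}\,dx_n\,e=e\,dx_n\,q_n\,dx_n\,e.
\]
By Proposition~\ref{stop}(ii), the sum of these operators is at most $(34G)^2\one$.
\end{proof}

\begin{corollary}\label{symmetric}
Under the assumptions of Theorem~\ref{dist},
\[
\|\Sq(y)\|_p\le34\,(64\mathrm e)^{1/p}\|\Sq(x)\|_p,\qquad0<p\le\infty.
\]
Moreover, $\|\Sq(y)\|_E\le C_E\|\Sq(x)\|_E$ for every symmetric quasi-Banach function space $E$ on $(0,1)$.
\end{corollary}

\begin{proof}
The case $p=\infty$ is clear. For $p<\infty$, apply the P\'olya-Knopp inequality $\int_0^\infty\exp(\frac1t\int_0^t\log f)\,dt\le\mathrm e\int_0^\infty f$ (see \cite{HLP}) to $f=\Sq(x)^p$.

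Now let $f=\Sq(x)$ and $\kappa>0$. By monotonicity and the arithmetic-geometric mean inequality,
\[
\exp\Big(\frac1t\int_0^t\log f\Big)\le\prod_{k\ge1}f(2^{-k}t)^{2^{-k}}\le\kappa^2\sum_{k\ge1}(2\kappa)^{-k}f(2^{-k}t).
\]
The dilation $f\mapsto f(\cdot/2)$ is bounded on $E$. So for $\kappa$ large, depending only on $E$, the series converges in $E$ with quasi-norm at most $C_E\|f\|_E$. Six further dilations account for the factor $64$.
\end{proof}

\section{Decompositions and martingale Hardy spaces}

We state the decomposition theorem and construct its adapted part in the first subsection. The second subsection produces the two martingales, and the third derives the norm inequalities.

\subsection{The decomposition theorem}
For $0<\theta\le1$ let $\psi_\theta(t)=\min(t^\theta,t^2)$. A sequence $\eta$ is regarded as an operator affiliated with $\M\overline\otimes\ell_\infty$. Accordingly, $\T(\varphi(|\eta|))$ stands for $\sum_n\T(\varphi(|\eta_n|))$, and similarly for $K_\lambda(\eta)$ and for quasi-norms of $\eta$.

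\begin{theorem}\label{main}
Let $x$ and $y$ be self-adjoint $L_2$-martingales such that $y$ is weakly differentially subordinate to $x$. Let $0<\theta\le1$, and let $dx=u+v$ be any decomposition into sequences with $S=S(u,v)\in L_\theta(\M)$. Then there are adapted sequences $\eta,\zeta,\xi$ in $L_2(\M)$ and $L_2$-martingales $y^c,y^r$ such that
\[
dy=\eta+\zeta+\xi,\qquad y=y^c+y^r,
\]
and each operator $z$ in the list \eqref{five} satisfies
\begin{equation}\label{modular}
\T\big(\psi_\theta(z/\lambda)\big)\le\T\big(\psi_\theta(C^{1/\theta}S/\lambda)\big)\qquad\text{for all }\lambda>0.
\end{equation}
In particular,
\begin{equation}\label{Lp}
\|z\|_p\le C^{1/\theta}\|S\|_p\qquad\text{for all }\theta\le p\le2.
\end{equation}
\end{theorem}

For sequences without a filtration, column-row decompositions controlled on such a scale were studied by Cadilhac \cite{Cad}.

We begin with some reductions. For $\theta<p<2$, \eqref{Lp} follows by integrating \eqref{modular} against $\lambda^{p-1}d\lambda$. For $p=\theta$ and $p=2$, multiply by $\lambda^p$ and let $\lambda$ tend to $0$ and $\infty$ respectively.

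Assume $S\ne0$ and put
\[
B=4^{1/\theta},\qquad\omega_k=\T\big(\psi_{\theta/2}(S/B^{k-2})\big),\quad k\in\mathbb Z.
\]
Since $B^{\theta/2}=2$,
\begin{equation}\label{decay}
0<\omega_{k+1}\le\omega_k/2<\infty.
\end{equation}
Multiplying $x,y,u,v$ by a power of $B$, we may assume that $\omega_0\ge1$. It suffices to prove that
\begin{equation}\label{goal}
K_{B^{k+1}}(z)\le C\omega_k\qquad\text{for all }k\in\mathbb Z.
\end{equation}
Indeed, for $t\ge0$,
\[
\psi_\theta(t)\le\sum_{j\ge0}4^{j+1}\min(1,t^2/B^{2j}),\qquad\sum_{j\ge0}4^j\psi_{\theta/2}(t/B^j)\le4\psi_\theta(t).
\]
For the second inequality, sum separately the geometric series over $B^j\le t$ and over $B^j>t$. If $B^{k+1}\le\lambda<B^{k+2}$, then \eqref{goal} gives
\[
\T(\psi_\theta(z/\lambda))\le C\sum_{j\ge0}4^j\omega_{k+j}\le C\T\big(\psi_\theta(B^4S/\lambda)\big).
\]
This implies \eqref{modular}, because $C\psi_\theta(t)\le\psi_\theta(C^{1/\theta}t)$ for $C\ge1$.

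The next lemma is the only place in the proof where subordination enters.

\begin{lemma}\label{family}
There are projections $e_{k,n}\in\M_n$ $(k\in\mathbb Z,\ n\ge0)$, increasing in $k$, decreasing in $n$ and equal to $0$ for $k\le0$, with the following property. If $e_{k,\infty}=\bigwedge_ne_{k,n}$ and $g_{k,n}=e_{k,n-1}\,dy_n\,e_{k,n}$, then
\[
\T(e_{k,\infty}^\perp)\le96\,\omega_k,\qquad\sum_n\|g_{k,n}\|_2^2\le48\,B^{2k}\omega_k\qquad(k\in\mathbb Z).
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$. Let $d=dx/B^{k-2}$ and $W=\one+(S/B^{k-2})^2$. Then
\begin{align*}
\sum_n\|W^{-1/2}d_nW^{-1/2}\|_2^2&\le2B^{4-2k}\sum_n\big(\|u_nW^{-1/2}\|_2^2+\|W^{-1/2}v_n\|_2^2\big)\\
&=2\T(\one-W^{-1})\le2D(W).
\end{align*}
Hence $W^\sharp=W^{1/2}\big(\one+\sum_n(W^{-1/2}d_nW^{-1/2})^2\big)W^{1/2}$ satisfies \eqref{weight}, and $D(W^\sharp)\le3D(W)$. Since $\log(1+t^2)\le(4/\theta)\psi_{\theta/2}(t)$, we get
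\[
\Lambda_1\le4D(W)\le16\,\omega_k/\theta\le12\,\omega_k\log B.
\]
Proposition~\ref{stop} with $c=1$ and $\beta=B$ now gives
\[
\T(q_\infty^\perp)\le12\,\omega_k,\qquad\sum_n\|q_n\,dx_n\,q_n\|_2^2\le12\,B^{2k}\omega_k.
\]
The rank of $q_{n-1}dx_nq_{n-1}-q_ndx_nq_n$ is at most $2\T(q_{n-1}-q_n)$. By subordination and \eqref{K-rank},
\[
\sum_nK_{B^k}(q_{n-1}\,dy_n\,q_{n-1})\le\sum_nK_{B^k}(q_{n-1}\,dx_n\,q_{n-1})\le36\,\omega_k.
\]
Let $f_n=\chi_{[0,B^k]}(|q_{n-1}dy_nq_{n-1}|)$ and $q_{k,n}=q_n\wedge f_1\wedge\dots\wedge f_n\in\M_n$. We have $\|q_{k,n-1}dy_nq_{k,n}\|_2\le\|q_{n-1}dy_nq_{n-1}f_n\|_2$, so \eqref{K} yields
\[
\T\Big(\one-\bigwedge_nq_{k,n}\Big)+B^{-2k}\sum_n\|q_{k,n-1}\,dy_n\,q_{k,n}\|_2^2\le48\,\omega_k.
\]
For $k\ge1$ set $e_{k,n}=\bigwedge_{j\ge k}q_{j,n}$ and use \eqref{decay}. For $k\le0$ the assertions hold because $\omega_k\ge1$.
\end{proof}

We next cut $dy_n$ along these projections. The construction is a variant of the triangular decompositions of \cite{R2,JRWZ}.

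\begin{proposition}\label{adapted}
There are adapted sequences $\eta=\eta^*$ and $\zeta$ in $L_2(\M)$ such that $dy=\eta+\zeta+\zeta^*$ and, for all $k$ and $n$,
\[
\|\zeta_ne_{k,n-1}\|_2\le\|g_{k,n}\|_2,\qquad K_{B^k}(\eta)\le C\omega_k.
\]
Moreover, $K_{B^k}(\sigma_c(\zeta))+K_{B^k}(S_c(\zeta))\le C\omega_k$.
\end{proposition}

\begin{proof}
Fix $n$ and abbreviate
\[
e_k=e_{k,n-1},\quad f_k=e_{k,n},\quad g_k=g_{k,n},\quad p_k=e_k-e_{k-1},\quad\pi_k=f_k-f_{k-1}.
\]
As $f_j\le e_j$, we have $g_j=e_jg_je_j$. Hence $g_j-g_{j-1}=a_j+b_j+c_j$ for $j\geq1$, where
\[
b_j=g_jp_j,\qquad c_j=p_jg_je_{j-1},\qquad a_j=e_{j-1}g_je_{j-1}-g_{j-1}.
\]
From $a_j=e_{j-1}dy_n[(e_{j-1}-f_{j-1})-(e_j-f_j)e_{j-1}]$ we see that
\begin{equation}\label{rank-a}
\rk(a_j)\le\T(e_{j-1}-f_{j-1})+\T(e_j-f_j).
\end{equation}
The series $a=\sum_ja_j$, $b=\sum_jb_j$ and $c=\sum_jc_j$ have summable ranks. Since $g_0=0$ and $g_k\to dy_n$ in measure, $dy_n=a+b+c$.

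Let $j\le k$. As $f_{j-1}p_j=0$, we have $b_j=e_jg_k\pi_jp_j$. Also $c_j=p_jg_kf_je_{j-1}$. Therefore
\[
\|be_k\|_2^2=\sum_{j\le k}\|b_j\|_2^2\le\sum_{j\le k}\|g_k\pi_j\|_2^2=\|g_k\|_2^2,\qquad
\|e_kc\|_2^2\le\sum_{j\le k}\|p_jg_k\|_2^2=\|g_k\|_2^2.
\]
It follows that $\sum_{j\le k}a_j=g_k-be_k-e_kc$ has $L_2$-norm at most $3\|g_k\|_2$. Since $\|g_k\|_2\le\|dy_n\|_2$, it also follows that $a,b,c\in L_2(\M_n)$.

Put $\eta_n=(a+a^*)/2$ and $\zeta_n=(b+c^*)/2$. The decomposition of $dy_n$ and the bound on $\zeta_ne_k$ are then clear. By \eqref{K-rank},
\[
K_{B^k}(\eta_n)\le2\sum_{j>\max(k,0)}\rk(a_j)+9B^{-2k}\|g_{k,n}\|_2^2.
\]
When we sum over $n$, the right hand side of \eqref{rank-a} telescopes. Lemma~\ref{family} and \eqref{decay} give
\[
K_{B^k}(\eta)\le4\sum_{j\ge k}\T(e_{j,\infty}^\perp)+C\omega_k\le C\omega_k.
\]
Finally, $e_{k,\infty}\le e_{k,n-1}\in\M_{n-1}$. So both $\T(e_{k,\infty}\E_{n-1}|\zeta_n|^2)$ and $\T(e_{k,\infty}|\zeta_n|^2)$ are at most $\|\zeta_ne_{k,n-1}\|_2^2$. The last assertion follows by testing \eqref{K} with $e_{k,\infty}$.
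\end{proof}

With $\xi=\zeta^*$, this proves \eqref{goal} for $|\eta|$, $\sigma_c(\zeta)$ and $\sigma_r(\xi)$.

\begin{remark}\label{noL2}
So far, square integrability has served only to place $\eta_n$ and $\zeta_n$ in $L_2(\M)$ and to define $\sigma_c(\zeta)$. Without it, \eqref{K-seq} still gives \eqref{goal} for $S_c(\eta+\zeta)$ and $S_r(\zeta^*)$. Taking $\theta=\min(p,1)$, we obtain
\[
\tn{dy}_p\le C^{1/p}\tn{dx}_p,\qquad0<p\le2,
\]
whenever $y$ is weakly differentially subordinate to $x$.
\end{remark}

\subsection{From adapted sequences to martingales}
We cannot simply subtract $\E_{n-1}\eta_n$ from $\eta_n$, because conditional expectations are unbounded on $L_p$ for $p<1$. The triangular truncations used in \cite{R1,JRWZ} are unbounded there as well. We construct instead a map that acts like a triangular truncation on the single operator $\E_{n-1}\eta_n$, and is a rapidly convergent sum of two-sided multiplications.

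Let $\N$ be a von Neumann subalgebra of $\M$.

\begin{lemma}\label{block}
Let $m=m^*\in L_0(\N)$, and let $p_1,\dots,p_I\in\N$ be projections with sum $\one$. Denote by $m_i$ the compression of $m$ by $p_1+\dots+p_i$. For every $\lambda>0$ there is a projection $F\in\N$ that commutes with each $p_i$ and satisfies
\[
\|FmF\|_\infty\le\lambda,\qquad\T(p_iF^\perp)\le\T\big(\chi_{[\lambda,\infty)}(|m_i|)\big)\quad(1\le i\le I).
\]
\end{lemma}

\begin{proof}
Let $h=\lambda\one-m$. We choose projections $F_i\le p_i$ successively, so that the compression of $h$ by $F_1+\dots+F_i$ is positive with support $F_1+\dots+F_i$. Suppose that $G=F_1+\dots+F_{i-1}$ has been chosen, and put
\[
w=p_i-(GhG)^{-1}hp_i,\qquad F_i=\chi_{(0,\infty)}(w^*hw)\le p_i.
\]
Here the inverse is taken in $GL_0(\N)G$, and is $0$ if $G=0$. Then $Ghw=0$. The operator $L=G+wF_i$ is invertible in the corner of $L_0(\N)$ determined by $G+F_i$, and
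\[
L^*hL=GhG+F_iw^*hwF_i.
\]
So $G+F_i$ has the required property.

Let $P=p_i-F_i$ and let $\ell$ be the left support of $wP$. Since $p_iwP=P$, we have $\T(\ell)=\T(P)$. Moreover $\ell\le p_1+\dots+p_i$, and $Pw^*hwP\le0$ implies $\ell h\ell\le0$. Thus $\ell m_i\ell\ge\lambda\ell$. Consequently $\ell\wedge\chi_{(-\infty,\lambda)}(m_i)=0$, and $\T(P)\le\T(\chi_{[\lambda,\infty)}(m_i))$.

The projection $F^+=\sum_iF_i$ satisfies $F^+mF^+\le\lambda F^+$. Construct $F^-$ in the same way from $-m$, and take $F=F^+\wedge F^-$.
\end{proof}

\begin{lemma}\label{split}
Let $m=m^*\in L_2(\N)$, let $0=e_0\le e_1\le\cdots$ be projections in $\N$ increasing to $\one$, and let $B\ge2$. There are contractions $a_{l,j},b_{l,j}\in\N$ such that the map
\begin{equation}\label{T}
T(z)=12\sum_{l\ge0}B^{1-l}\sum_{j=1}^{4(l+1)}a_{l,j}\,z\,b_{l,j},\qquad z\in L_2(\M),
\end{equation}
satisfies, for every $k$,
\[
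\|T(m)e_k\|_2+\|e_k(m-T(m))\|_2\le CB\,\|e_kme_k\|_2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We coarsen the family $(e_k)$. The numbers $\nu_k=\|e_kme_k\|_2$ are nondecreasing and bounded. Group the indices $k$ according to whether $\nu_k=0$ or $2^{h-1}<\nu_k\le2^h$, $h\in\mathbb Z$. There are finitely many nonempty groups. Define $p_1,\dots,p_I$ so that $p_1+\dots+p_i$ is the supremum of the $e_k$ over the $i$th group, and let $m_i$ be as in Lemma~\ref{block}. If $k$ is in the $i$th group, then $e_k\le p_1+\dots+p_i$ and $\sum_{i'\le i}\|m_{i'}\|_2^2\le6\nu_k^2$. So it suffices to arrange that $m'=T(m)$ satisfies
\begin{equation}\label{blocks}
\|m'p_i\|_2+\|p_i(m-m')\|_2\le CB\|m_i\|_2,\qquad1\le i\le I.
\end{equation}

\textbf{Step 2.} We construct $m'$. For $s\in\mathbb Z$ let $F_s$ be given by Lemma~\ref{block} with $\lambda=B^s$, and put
\[
P_s=\chi_{(B^s,\infty)}(|m|),\qquad\gamma_s=mP_s-F_smP_sF_s.
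\]
Then $F_s\gamma_sF_s=0$. Also $m-\gamma_s=mP_s^\perp+F_smF_s-F_smP_s^\perp F_s$ has norm at most $3B^s$. Let $w_s=\gamma_s-\gamma_{s+1}$ and $R_s=F_s\wedge F_{s+1}$. We obtain
\[
\|w_s\|_\infty\le6B^{s+1},\qquad R_sw_sR_s=0,\qquad m=\sum_sw_s.
\]
This series and the next two converge in measure, since the norms are summable as $s\to-\infty$ and the ranks are summable as $s\to\infty$. Define
\[
m'=\sum_sw_sR_s^\perp,\qquad\text{so that}\qquad m-m'=\sum_sR_s^\perp w_sR_s.
\]
Each $p_iR_t^\perp$ is a projection of trace at most $2\T(\chi_{[B^t,\infty)}(|m_i|))$. Expand the square, and estimate the term of smaller index in $L_\infty$ and the other one in $L_1$. This gives
\begin{align*}
\|m'p_i\|_2^2&\le2\sum_{s\le t}\|w_s\|_\infty\|w_t\|_\infty\,\T(p_iR_t^\perp)\\
&\le CB^2\sum_tB^{2t}\,\T\big(\chi_{[B^t,\infty)}(|m_i|)\big)\le CB^2\|m_i\|_2^2.
\end{align*}
The same computation applies to $p_i(m-m')$. Thus \eqref{blocks} holds.

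\textbf{Step 3.} We write $m'$ in the form $T(m)$. Let
\[
Q_s=\chi_{(12B^s,12B^{s+1}]}(|m'|),\qquad\Delta_s=P_s-P_{s+1}.
\]
Since $\|\sum_{t<s}w_tR_t^\perp\|_\infty\le12B^s$, the projection $Q_s$ has zero meet with the kernel projection of $\sum_{t\ge s}w_tR_t^\perp$. Each $w_tR_t^\perp$ is a sum of four operators whose supports are subequivalent to $P_t$. A supremum of projections is subequivalent to their direct sum. Therefore, in $\N\overline\otimes B(\ell_2)$,
\[
Q_s\precsim\bigoplus_{t\ge s}P_t^{\oplus4}\sim\bigoplus_{l\ge0}\Delta_{s+l}^{\oplus4(l+1)}.
\]
In other words, there are $v_{s,l,j}\in\Delta_{s+l}\N Q_s$, for $l\ge0$ and $1\le j\le4(l+1)$, such that $\sum_{l,j}v_{s,l,j}^*v_{s,l,j}=Q_s$. Set
\[
b_{l,j}=\sum_sv_{s,l,j},\qquad a_{l,j}=\frac{B^{l-1}}{12}\sum_sm'\,v_{s,l,j}^*\,(m\Delta_{s+l})^{-1},
\]
with inverses taken in $\Delta_{s+l}\N\Delta_{s+l}$. We have $\|m'Q_s\|_\infty\le12B^{s+1}$ and $\|(m\Delta_{s+l})^{-1}\|_\infty\le B^{-s-l}$. So each of $a_{l,j}$ and $b_{l,j}$ is a sum of contractions with mutually orthogonal left supports and mutually orthogonal right supports, and is therefore a contraction. Finally,
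\[
12B^{1-l}a_{l,j}\,m\,b_{l,j}=m'\sum_sv_{s,l,j}^*v_{s,l,j}.
\]
Summing over $l$ and $j$ gives $T(m)=m'\sum_sQ_s=m'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For $n\ge2$ let
\[
m_n=\E_{n-1}\eta_n=-\E_{n-1}(\zeta_n+\zeta_n^*).
\]
By Proposition~\ref{adapted}, $\|e_{k,n-1}m_ne_{k,n-1}\|_2\le2\|g_{k,n}\|_2$. Let $T_n$ be given by Lemma~\ref{split} for the algebra $\M_{n-1}$, the operator $m_n$ and the projections $(e_{k,n-1})_{k\ge0}$. Define
\begin{align*}
dy_n^c&=\big[\zeta_n-\E_{n-1}\zeta_n-T_n(m_n)\big]+T_n(\eta_n),\\
dy_n^r&=\big[\zeta_n^*-\E_{n-1}\zeta_n^*-m_n+T_n(m_n)\big]+\eta_n-T_n(\eta_n).
\end{align*}
For $n=1$ take $dy_1^c=[\zeta_1]$, $dy_1^r=[\zeta_1^*]+\eta_1$ and $T_1=0$. By \eqref{T}, the map $T_n$ is bounded on $L_2(\M_n)$ and commutes with $\E_{n-1}$. Hence $y^c$ and $y^r$ are $L_2$-martingales, and their sum is $y$.

Let $\rho_n^c$ and $\rho_n^r$ denote the two brackets. We have
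\[
\|\rho_n^ce_{k,n-1}\|_2+\|e_{k,n-1}\rho_n^r\|_2\le CB\|g_{k,n}\|_2.
\]
Testing \eqref{K} with $e_{k,\infty}$ and using Lemma~\ref{family}, we get
\begin{equation}\label{rho}
K_{B^{k+1}}(S_c(\rho^c))+K_{B^{k+1}}(S_r(\rho^r))\le C\omega_k.
\end{equation}

It remains to treat $T_n(\eta_n)$. In the $l$th term of \eqref{T}, cut $\eta_n$ spectrally at the level $\lambda_l=B^{k+\lfloor l/2\rfloor}$. The large part has rank at most $K_{\lambda_l}(\eta_n)$. The small part has $L_2$-norm at most $\lambda_lK_{B^k}(\eta_n)^{1/2}$. Since $\sum_l(l+1)B^{1-l}\lambda_l\le CB^{k+1}$, \eqref{K-rank} gives
\[
K_{B^{k+1}}(T_n(\eta_n))\le4\sum_{l\ge0}(l+1)K_{\lambda_l}(\eta_n)+CK_{B^k}(\eta_n).
\]
By Proposition~\ref{adapted} and \eqref{decay},
\[
\sum_nK_{B^{k+1}}(T_n(\eta_n))\le C\sum_{l\ge0}(l+1)\,\omega_{k+\lfloor l/2\rfloor}\le C\omega_k.
\]
Combining this with \eqref{rho}, the bound $K_{B^k}(\eta)\le C\omega_k$ and \eqref{K-seq}, we obtain \eqref{goal} for $S_c(y^c)$ and $S_r(y^r)$.
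\end{proof}

\subsection{Weak-type and strong-type inequalities}
We first record the improvement of \cite[Theorems~4.1 and~4.5]{JRWZ}.

\begin{corollary}\label{weak}
Let $x$ and $y$ be as in Theorem~\ref{main}, and let $dx=u+v$ with $S(u,v)\in L_{1,\infty}(\M)$. Then the decompositions can be chosen so that each operator $z$ in \eqref{five} satisfies
\[
\|z\|_{1,\infty}\le C\|S(u,v)\|_{1,\infty}.
\]
\end{corollary}

\begin{proof}
Take $\theta=1/2$ and let $M=\|S(u,v)\|_{1,\infty}$. By \eqref{modular},
\[
\T(\chi_{(\lambda,\infty)}(z))\le\int_0^\infty\psi_{1/2}\Big(\frac{CM}{\lambda t}\Big)dt=\frac{3CM}\lambda.\qedhere
\]
\end{proof}

By the weak-type inequality of \cite{R1}, which is the case $y=x$ of \cite[Theorem~4.5]{JRWZ}, some splitting of $dx$ satisfies $\|S(u,v)\|_{1,\infty}\le C\|x\|_1$. So Corollary~\ref{weak} gives back the two theorems of \cite{JRWZ}. Its right hand side can be arbitrarily small compared with $\|x\|_1$, already for a martingale with a single difference.

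Next we consider the case $y=x$.

\begin{corollary}\label{CR}
Let $x$ be a martingale, not necessarily self-adjoint.
\begin{enumerate}[\rm(i)]
\item If $1\le p<2$, then $\|x\|_{\HH_p}\le\sqrt2\|x\|_{\h_p}\le C\tn{dx}_p$.
\item If $0<p<1$ and $x$ is an $L_2$-martingale, then $\|x\|_{\HH_p}\le C^{1/p}\tn{dx}_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $dx=u+v$ and $w=(u+v^*)/2$, then $\operatorname{Re}dx=w+w^*$ and $S(w,w^*)^2\le S(u,v)^2$. The imaginary part is treated likewise, so we may assume that $x$ is self-adjoint. Part (ii) then follows from \eqref{Lp} with $y=x$ and $\theta=p$.

For (i), suppose first that $x$ is a finite $L_2$-martingale, and take $y=x$ and $\theta=1$. For $n\ge2$ subtract from $\eta_n,\zeta_n,\xi_n$ their images under $\E_{n-1}$. This produces three martingales with sum $x$. It at most doubles $\|\eta\|_p$ and does not increase the conditioned square functions. So $\|x\|_{\h_p}\le C\tn{dx}_p$.

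Any martingale with $\tn{dx}_p<\infty$ is a limit of finite $L_2$-martingales for $\tn{\cdot}_p$: stop it at a large time $N$ and approximate $x_N$ in $L_p(\M_N)$. The approximants are Cauchy in $\h_p$. Their limit is $x$, since convergence in either sense implies convergence of each difference in $L_p(\M)$. This proves (i).
\end{proof}

The noncommutative Khintchine inequalities (\cite{LPP} for $p\ge1$, \cite{PR} for $p<1$) state that, for finite sequences and $0<p\le2$, $\tn d_p$ is equivalent to $(\mathbb E\|\sum_n\eps_nd_n\|_p^p)^{1/p}$. Here the $\eps_n$ are independent random signs and the constants depend only on $p$. Hence, by \eqref{easy} and Corollary~\ref{CR}, every finite $L_2$-martingale satisfies
\[
\|x\|_{\HH_p}\approx_p\Big(\mathbb E\Big\|\sum_n\eps_n\,dx_n\Big\|_p^p\Big)^{1/p},\qquad0<p\le1.
\]

We arrive at the comparison of Hardy norms. Its first part answers Problems~5.6 and~5.7 of \cite{JRWZ}.

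\begin{theorem}\label{hardy}
Let $x$ and $y$ be self-adjoint martingales such that $y$ is weakly differentially subordinate to $x$.
\begin{enumerate}[\rm(i)]
\item For $1\le p\le\infty$, $\|y\|_{\HH_p}\le C\|x\|_{\HH_p}$ and $\|y\|_{\h_p}\le C\|x\|_{\h_p}$.
\item For $0<p<1$, if $x$ is an $L_2$-martingale, then $\|y\|_{\HH_p}\le C^{1/p}\|x\|_{\HH_p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\ge2$ both inequalities hold with constant $1$, because $dy_n^2\le dx_n^2$. For $1\le p<2$, Corollary~\ref{CR}, Remark~\ref{noL2} and \eqref{easy} give
\[
\|y\|_{\HH_p}\le\sqrt2\|y\|_{\h_p}\le C\tn{dy}_p\le C\tn{dx}_p\le C\|x\|_{\HH_p}\le C\|x\|_{\h_p}.
\]
In (ii), $y$ is also an $L_2$-martingale. Apply \eqref{Lp} with $\theta=p$, and then \eqref{easy}.
\end{proof}

\section{Examples and open problems}

\subsection{Limits of the results}
In the examples, time starts at $n=0$ with $\M_0=\mathbb C\one$, and $x_0=y_0=0$. A shift of the index restores the earlier convention. As before, the $\eps_n$ are independent random signs.

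The first example shows that no inequality $\Sq_{Ct}(y)\le C\Sq_t(x)$ can hold. It also shows that values of $\Sq(x)$ of size $L^N$, on a set of measure of order $1/N$, can make $\Sq(y)$ of order $1$ on a fixed interval. This is the logarithmic dependence in Theorem~\ref{dist}.

\begin{proposition}
For $N\ge1$ and $L\ge2$ there are self-adjoint martingales $x$ and $y$, with $y$ weakly differentially subordinate to $x$, such that
\[
\Sq_{1/4}(y)\ge\frac12,\qquad\Sq_{1/(2N)}(x)\le\frac1{L-1},\qquad\sup_t\Sq_t(x)\le L^N.
\]
\end{proposition}

\begin{proof}
Let $a_1,b_1,\dots,a_N,b_N$ be an orthonormal basis of $\mathbb C^{2N}$, and let $H_n$ be the span of its first $2n$ vectors. Let $\M_n$ consist of the functions of $\eps_1,\dots,\eps_n$ with values in $B(H_n)\oplus\mathbb C\one_{H_n^\perp}$. Put
\[
h_n=\sum_{k\le n}L^{n-k}a_k,\qquad dx_n=\eps_n(h_nb_n^*+b_nh_n^*),\qquad dy_n=\eps_nb_nb_n^*.
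\]
At each sample point, a projection $R\in\M_{n-1}$ either annihilates both $a_n$ and $b_n$ or fixes both. In the first case $R\,dy_nR=0$. In the second, $Rh_n\perp b_n$ and $\|Rh_n\|\ge1$, so $(R\,dx_nR)^2\ge b_nb_n^*=(R\,dy_nR)^2$. This proves subordination.

If $\T(e^\perp)\le1/4$, then $\mathbb E\sum_n\|eb_n\|^2\ge N/2$. Hence $\|e\,dy_ne\|_\infty\ge1/2$ for some $n$, which is the first estimate.

For each $j\in\mathbb Z$, the sequence $(a_{n+j}b_n^*+b_na_{n+j}^*)_n$ has square function at most $\one$, terms with indices out of range being omitted. This gives the third estimate. If $e$ is the projection onto $h_N^\perp$, then $eh_n=-\sum_{j\ge1}L^{-j}ea_{n+j}$, which gives the second.
\end{proof}

\begin{proposition}
For $0<p<1$, the best constant in Theorem~\ref{hardy}{\rm(ii)} is at least $\frac12(3/2)^{1/p}$.
\end{proposition}

\begin{proof}
For $n=1,2$ let $\M_n$ consist of the $3\times3$ matrix functions of $\eps_1,\dots,\eps_n$. In terms of matrix units, put
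\[
dx_1=\eps_1(e_{12}+e_{21}),\qquad dy_1=\eps_1e_{22},\qquad dx_2=dy_2=\eps_2(e_{13}+e_{31}).
\]
Subordination holds because $dy_1^2\le dx_1^2$ and $\M_0=\mathbb C\one$. Splitting $dx$ into $(\eps_1e_{21},\eps_2e_{31})$ and its adjoint gives $\|x\|_{\HH_p}\le2\sqrt2\cdot3^{-1/p}$. On the other hand, $y_2$ is unitary. So every decomposition $y=y^c+y^r$ satisfies
\[
1=\|y_2\|_p\le2^{1/p-1}\sqrt2\,\big(\|y^c\|_{\HH_p^c}+\|y^r\|_{\HH_p^r}\big).\qedhere
\]
\end{proof}

The last two examples are commutative. The column and row parts of a decomposition can then be merged, and we write $s(g)=\sigma_c(dg)$.

\begin{proposition}
For $0<p<1$ there is no constant $c_p$ such that $\|y\|_{\h_p}\le c_p\|x\|_{\h_p}$ for all classical martingales with $|dy_n|=|dx_n|$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_N$ be independent events of probability $\delta\le1/2$, independent of the signs. Use the filtration generated by the pairs $(U_n,\eps_n)$. Put $dy_n=\delta^{-1}\chi_{U_n}-1$ and $dx_n=\eps_ndy_n$. Placing $\eps_n\delta^{-1}\chi_{U_n}$ in the diagonal part, we get
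\[
\|x\|_{\h_p}\le(N\delta^{1-p})^{1/p}+\sqrt N.
\]
Let $y=g+h$ with $g$ and $h$ martingales. We have $\E_{n-1}(dy_n\chi_{U_n})\ge1/2$. So on each atom at time $n-1$, at least one of the following holds.
\begin{itemize}
\item $|\E_{n-1}(dg_n\chi_{U_n})|\ge1/4$. Then $\E_{n-1}|dg_n|^2\ge1/(16\delta)$.
\item $|\E_{n-1}(dh_n\chi_{U_n^c})|\ge1/4$. Then $|dh_n|\ge1/4$ on one of the two subatoms in $U_n^c$, so $\E_{n-1}|dh_n|^p\ge1/16$.
\end{itemize}
Hence $s(g)^p+\sum_n\E_{n-1}|dh_n|^p\ge\min((16\delta)^{-p/2},N/16)$ everywhere. For small $\delta$ this gives $\|y\|_{\h_p}\ge(N/48)^{1/p}$, while $\|x\|_{\h_p}\le2\sqrt N$.
\end{proof}

It is left open in \cite[Subsection~4.3]{JRWZ} whether the three adapted sequences in the weak-type inequality can be martingale differences. For classical martingales, Parcet \cite[Theorem~B]{Par} proved this for regular filtrations and asked whether regularity is needed. It is needed, even when $y=x$.

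\begin{proposition}
For every integer $J\ge2$ there is a finite nonnegative classical martingale $f$, with $\|f\|_1=1$, such that every decomposition $f=g+h$ into martingales satisfies
\[
\|s(g)\|_{1,\infty}+\sup_{\lambda>0}\lambda\sum_n\mathbb P(|dh_n|>\lambda)\ge J/16.
\]
\end{proposition}

\begin{proof}
Let $L_j=J^{2j}$ and $f_0=1$. The martingale runs through stages $j=0,\dots,J-1$. Stage $j$ consists of $L_j$ steps, labelled $v=L_j,L_j-1,\dots,1$. At the step labelled $v$, the paths located at $v$ move to $v-1$ or to $L_{j+1}$, with the probabilities that preserve the mean. All other paths stay put. We use the natural filtration.

After stage $j$ the martingale takes only the values $0$ and $L_{j+1}$. Hence the event $G_j$ that it descends from $L_j$ to $0$ during that stage has probability $L_j^{-1}-L_{j+1}^{-1}\ge(2L_j)^{-1}$. On $G_j$, every step $n$ of stage $j$ has
\[
|df_n|=1,\qquad\E_{n-1}|df_n|^2=L_{j+1}-v\ge L_{j+1}/2.
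\]

Each atom splits into at most two atoms at each step, so $dg_n=\alpha_ndf_n$ with $(\alpha_n)$ predictable. Let $G_j'$ be the part of $G_j$ on which $|\alpha_n|\ge1/2$ for at least half of the steps of stage $j$. On $G_j'$ we have $s(g)\ge JL_j/4$. If $\mathbb P(G_j')\ge(4L_j)^{-1}$ for some $j$, then $\|s(g)\|_{1,\infty}\ge J/16$.

Otherwise $\mathbb P(G_j\setminus G_j')\ge(4L_j)^{-1}$ for every $j$. On this event $|dh_n|>1/2$ for at least $L_j/2$ steps of stage $j$. Therefore $\sum_n\mathbb P(|dh_n|>1/2)\ge J/8$.
\end{proof}

\subsection{Final remarks}
The proof of Theorem~\ref{main} uses subordination only through the inequalities $\mu(R\,dy_nR)\le\mu(R\,dx_nR)$ for projections $R\in\M_{n-1}$. That theorem, Corollary~\ref{weak}, and the case $p<2$ of Theorem~\ref{hardy} therefore hold under this weaker hypothesis.

We have not tried to optimize the absolute constants. Also, Theorem~\ref{dist} is pointwise in $t$, whereas the decompositions of Theorem~\ref{main} are controlled only between $L_\theta$ and $L_2$. This leaves two questions.

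\begin{problem}
What is the best constant in Theorem~\ref{hardy}(i) for $p=1$?
\end{problem}

\begin{problem}
Can $y=y^c+y^r$ be chosen so that $\mu_{Ct}(S_c(y^c))$ and $\mu_{Ct}(S_r(y^r))$ are bounded, for every $t>0$, by a constant multiple of the right hand side of \eqref{intro-dist}?
\end{problem}

\end{document}
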